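\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\renewcommand{\theta}{\vartheta}
\renewcommand{\phi}{\varphi}
\newcommand{\T}{\mathbb T}
\newcommand{\0}{\mathtt 0}
\newcommand{\1}{\mathtt 1}
\newcommand{\sm}{\setminus}

\title[Matings of typical quadratic polynomials]{Topological matings of typical postcritically infinite quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the topological part of the quadratic mating conjecture for almost every pair of parameters. If two quadratic polynomials are chosen independently according to harmonic measure on the boundary of the Mandelbrot set, then almost surely their topological mating exists if and only if they are not in conjugate limbs. Away from the angle $1/2$, the exceptional pairs of external angles form a set of Hausdorff dimension less than $2$.

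Both Hubbard trees are then infinite and dense in their Julia sets. We control them through their kneading sequences, and show that all long ray connections are inherited from a single postcritically finite mating. We do not show that the resulting branched covers are conjugate to rational maps.
\end{abstract}

\maketitle

\section{Introduction}

Mating combines two polynomials into one dynamical system. Their filled-in Julia sets, assumed connected and locally connected, are glued so that the landing point of the ray at angle $x$ on one side meets the landing point of the ray at angle $-x$ on the other. The \emph{topological mating} exists if the quotient is a sphere on which the polynomials induce a branched cover. The \emph{geometric mating} exists if this cover is conjugate to a rational map. For quadratic polynomials in complex conjugate limbs of the Mandelbrot set, the quotient is never a sphere. The quadratic mating conjecture says that there is no other obstruction; see \cite[Conjecture~2.4]{JungMatings} and the problem list \cite{Questions}.

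The first difficulty is topological. Two rays may land together on one side, the second of them may land together with a third ray on the other side, and so on. All points on such a \emph{ray connection} are identified, and one has to show that the connections neither close up nor become too long. Under iteration, they run into the Hubbard trees of the two polynomials. For a parameter that is typical for harmonic measure on the boundary of the Mandelbrot set, the critical orbit is dense in the Julia set. The Hubbard tree is then infinite and its external angles are dense in the circle, so two such trees cannot be kept apart.

We settle the topological question for typical pairs. For almost every pair of parameters with respect to harmonic measure, the topological mating exists if and only if the two parameters are not in conjugate limbs, and in this case all ray classes are trees of uniformly bounded diameter (Corollary~\ref{Cor:Harmonic}). More precisely, we describe an explicit set of pairs of external angles outside of which this holds. If both angles are kept away from $1/2$, this set has Hausdorff dimension less than $2$ (Theorem~\ref{Thm:Main}).

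The method also applies when one polynomial is fixed and hyperbolic. The exceptional angles for the other polynomial then form a set of dimension less than $1$, and for polynomials such as the rabbit there are no exceptions among dendrites (Section~\ref{Sec:examples}).

This falls short of the full conjecture in two respects. We construct branched covers of the sphere, not rational maps, and we make no claim about the exceptional pairs.

Much is known for special parameters. For postcritically finite polynomials the conjecture is a theorem of Rees, Shishikura, and Tan Lei \cite{Rees,Shishikura,Tan}, which we use. Ha\"issinsky and Tan Lei \cite{HT} extended it to geometrically finite polynomials. Geometric matings have also been constructed for Siegel polynomials of bounded type \cite{YZ,FuYang,FuZhang}, and between the basilica and large classes of partners \cite{AY,Dudko}. The closest earlier work is due to Jung \cite[Theorem~4.2]{JungMatings}. He bounds ray connections, and thus obtains topological matings, when the angles of one Hubbard tree omit a suitable interval. Sodr\'e \cite{Sodre} studies ray connections between finite Hubbard trees using automata. In all these results at least one of the two critical orbits fails to be dense in its Julia set, so they concern a null set of pairs. As far as we know, the topological mating was not known to exist on any set of positive measure.

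Our approach starts from the construction of Hubbard trees by Ha{\ss}ler and Schleicher \cite{HS}. They obtain the \emph{critical path}, from the critical point to the critical value, out of the kneading sequence alone, by inserting one precritical point after another. This requires no finiteness of the tree. Moreover, each stage uses only finitely many entries of the kneading sequence, so it is valid for a whole interval of parameters at once. We use this recursion to show that the critical value of one polynomial typically keeps a definite distance from all long ray pairs of the other. The same recursion underlies Thurston's entropy algorithm in the infinite form given by Tiozzo \cite{Tiozzo}. For a single polynomial, the sparseness of ray pairs is known from \cite{BS,MS}, and the use of their lengths goes back to Thurston \cite{Thurston}.

The main new step is a comparison between the two polynomials. A ray pair can become very short only by passing close to the critical point. Suppose two ray pairs, one from each polynomial, share an angle, and one of them becomes very short. We show that the other one must have been far shorter at an earlier time. This cannot be repeated beyond the beginning of the orbit, so eventually both pairs stay long. Long pairs persist when the two polynomials are perturbed to postcritically finite ones, for which mateability is known.

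Section~\ref{Sec:leaves} is purely combinatorial: it describes leaves along the critical path and shows that most pairs of angles are independent. In Section~\ref{Sec:mating} we bound ray connections and construct the mating. Section~\ref{Sec:examples} treats hyperbolic partners and gives examples.

\section{Leaves and the critical path}
\label{Sec:leaves}

We write $\T=\mathbb R/\mathbb Z$ for the circle of angles, $|x-y|\le1/2$ for the distance on $\T$, and $\sigma(x)=2x$.

\subsection{The leaves of an angle}

The two preimages of an angle $\theta$ cut $\T$ into two open half circles. The map $\sigma$ sends each of them homeomorphically onto $\T\sm\{\theta\}$ and doubles the lengths of arcs.

\begin{definition}[Leaves and return times]
A \emph{$\theta$-leaf} is a pair $\ell=\{x,y\}$ of distinct angles such that, for every $t\ge0$, the angles $\sigma^tx$ and $\sigma^ty$ lie in the same one of these two open half circles. Its \emph{length} is $|\ell|=|x-y|<1/2$, and its \emph{short arc} is the open arc of this length between $x$ and $y$. An integer $t\ge1$ is a \emph{return time} of $\ell$ if $|\sigma^{t-1}\ell|>1/4$.
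\end{definition}

The image of a $\theta$-leaf is again a $\theta$-leaf, and the short arc of a leaf lies in the same half circle as its endpoints.

\begin{lemma}[Returns]
\label{Lem:Returns}
Let $\ell$ be a $\theta$-leaf and $t\ge1$.
\begin{enumerate}
\item If $t$ is not a return time, then $|\sigma^t\ell|=2|\sigma^{t-1}\ell|$. In particular, $\ell$ has infinitely many return times, and if $|\ell|\ge2^{-m}$, then the first one is at most $m$.
\item If $t$ is a return time, then $\theta$ lies in the short arc of $\sigma^t\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
The short arc of $\sigma^{t-1}\ell$ is mapped to an arc of twice the length whose closure avoids $\theta$. This is the short arc of $\sigma^t\ell$ if $t$ is not a return time, and the long arc otherwise.
\end{proof}

So at a return time the leaf separates $\theta$ from its two preimages. In the language of trees, it has returned to the critical path.

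\begin{lemma}[Stability of leaves]
\label{Lem:Stability}
Let $\ell$ be a $\theta$-leaf, and let $A\ni\theta$ be a closed arc that contains no endpoint of $\sigma^t\ell$ for any $t\ge1$. Then $\ell$ is a $\phi$-leaf for every $\phi\in A$.
\end{lemma}
\begin{proof}
As an angle moves within $A$ from $\theta$ to $\phi$, its two preimages move continuously and never meet an endpoint of $\sigma^t\ell$, for any $t\ge0$. Hence they never separate these endpoints.
\end{proof}

\subsection{Words along the critical path}

Let $\theta\in(0,1)$ be irrational. We label the two half circles by
\[
H_\1=\Bigl(\frac\theta2,\frac{\theta+1}2\Bigr)\ni\theta,
\qquad
H_\0=\Bigl(\frac{\theta-1}2,\frac\theta2\Bigr).
\]
The \emph{itinerary} of an angle or of a $\theta$-leaf is the sequence of labels along its orbit. The itinerary of $\theta$ is the \emph{kneading sequence} $\nu=\nu_0\nu_1\nu_2\dots$, so $\sigma^a\theta\in H_{\nu_a}$ and $\nu_0=\1$.

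\begin{definition}[Words between postcritical angles]
\label{Def:Words}
For integers $a,b\ge0$ with $a\ne b$, define sets $W_n(a,b)$ of words of length $n$ as follows. The set $W_0(a,b)$ consists of the empty word, and
\[
W_{n+1}(a,b)=
\begin{cases}
\nu_a\,W_n(a+1,b+1) & \text{if }\nu_a=\nu_b,\\
\nu_a\,W_n(a+1,0)\ \cup\ \nu_b\,W_n(b+1,0) & \text{if }\nu_a\ne\nu_b.
\end{cases}
\]
\end{definition}

This is the insertion rule of \cite[Section~2.2]{HS}. An arc whose ends have different symbols contains the critical point, and its two parts are mapped to arcs that end at the critical value. The words in $\1W_n(1,0)$ label the pieces into which the precritical points of depth at most $n+1$ cut the critical path. We will use only the recursion itself.

\begin{lemma}[Itineraries of separating leaves]
\label{Lem:Separating}
If $\sigma^a\theta$ and $\sigma^b\theta$ lie in different components of $\T\sm\ell$ for a $\theta$-leaf $\ell$, then for every $n$ the itinerary of $\ell$ begins with a word in $W_n(a,b)$.
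\end{lemma}
\begin{proof}
We use induction on $n$. The definition is symmetric in $a$ and $b$, so we may assume that $\sigma^a\theta$ lies in the short arc of $\ell$. Then $\ell\subset H_{\nu_a}$. The image of the short arc contains $\sigma^{a+1}\theta$, while the other component of $\T\sm\sigma\ell$ contains $\theta$. Thus $\sigma\ell$ separates $\sigma^{a+1}\theta$ from $\theta$. If $\nu_b=\nu_a$, then $\sigma^b\theta$ lies in $H_{\nu_a}$ outside the closed short arc, so $\sigma\ell$ also separates $\sigma^{a+1}\theta$ from $\sigma^{b+1}\theta$.
\end{proof}

Clearly $W_n(a,b)$ has at most $2^n$ elements. Equality holds for $W_n(1,0)$ if $\nu=\1\0\0\0\dots$, which is the kneading sequence of the angle $1/2$. We need an exponential saving for all other angles. For $0<\delta\le1/2$ set
\[
\T_\delta=\{\theta\in\T: |\theta-1/2|\ge\delta\},\qquad
K=\lceil\log_2(1/\delta)\rceil+2,
\]
and define $\lambda=(2^K-1)^{1/K}<2$ and $s=s(\delta)=\log_2\lambda<1$.

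\begin{lemma}[Exponentially few words]
\label{Lem:FewWords}
If $\theta\in\T_\delta$ is irrational, then $W_n(a,b)$ has at most $2^K\lambda^n$ elements, for all $n$ and all $a\ne b$.
\end{lemma}
\begin{proof}
Suppose that $\nu_1=\dots=\nu_{k-1}=\0$ for some $k\ge2$. The real number $x=2\theta-1$ represents $\sigma\theta$ in the fundamental domain $(\theta-1,\theta)$. This domain contains the real interval $H_\0$ and equals $2H_\0$. By induction, the real numbers $x,2x,\dots,2^{k-2}x$ all lie in $H_\0\subset(-1/2,1/2)$, so $2^k|\theta-1/2|<1$. Hence there is a $k$ with $1\le k\le K-2$ and $\nu_k=\1$.

View the recursion as a rooted tree in which each node has one child (first case) or two children (second case). Suppose that all nodes at levels $0,\dots,K-1$ have two children. Then the root $(a,b)$ has the child $(a+1,0)$, which has the child $(1,0)$, and every node $(j,0)$ at these levels has the child $(j+1,0)$. So $(k,0)$ occurs at level $k+1\le K-1$. But this node has only one child because $\nu_k=\nu_0$, a contradiction.

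Therefore there are at most $2^K-1=\lambda^K$ nodes at level $K$, for every root. The claim follows by iterating this bound.
\end{proof}

For a word $w$ of length $n$, let $Z_\theta(w)$ be the set of angles whose first $n$ labels are defined and form the word $w$. This set is a union of at most $n$ arcs, each of length at most $2^{-n}$. Indeed, this is clear for $n=1$. To prepend a symbol, we remove $\theta$, which splits at most one arc, and apply an inverse branch of $\sigma$.

\begin{lemma}[Covering the long leaves]
\label{Lem:Cover}
Let $\theta\in\T_\delta$ be irrational and $1\le m<n$. There is a set $V(n,m)$ of at most $2^K m\,2^m\lambda^{n-m}$ words of length $n$, depending only on $\nu_0,\dots,\nu_{n-1}$, such that the sets $Z_\theta(w)$ with $w\in V(n,m)$ contain the endpoints of all $\theta$-leaves of length at least $2^{-m}$.

In particular, the set of endpoints of all $\theta$-leaves has Hausdorff dimension at most $s$.
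\end{lemma}
\begin{proof}
Such a leaf $\ell$ has a return time $t\le m$. The short arc of $\sigma^t\ell$ contains $\theta$, so $\sigma^t\ell\subset H_\1$, and $\sigma^{t+1}\ell$ separates $\sigma\theta$ from $\theta$. By Lemma~\ref{Lem:Separating}, we may take
\[
V(n,m)=\bigcup_{t=1}^m\{\0,\1\}^t\,\1\,W_{n-t-1}(1,0).
\]
The count follows from Lemma~\ref{Lem:FewWords} and $\lambda<2$. For fixed $m$ this gives a cover by $O(n\lambda^n)$ arcs of length $2^{-n}$, which implies the last claim.
\end{proof}

\subsection{Independent angles}

We now consider two angles at once. We ask that neither of them is too close to the long leaves of the other, or to the early part of its orbit.

\begin{definition}[Independent angles]
\label{Def:Independent}
Two irrational angles $\theta_1,\theta_2$ are \emph{independent} if there is a constant $C\ge1$ such that, for $(i,j)=(1,2)$ and for $(i,j)=(2,1)$:
\begin{enumerate}
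\item[(I1)] $|\ell|^2\le C\,|x-\theta_j|$ for every $\theta_i$-leaf $\ell$ and both endpoints $x$ of $\ell$;
\item[(I2)] $|\sigma^n\theta_i-\theta_j|\ge 2^{-n/4}/C$ for all $n\ge0$.
\end{enumerate}
\end{definition}

\begin{proposition}[Most pairs are independent]
\label{Prop:Independent}
The pairs of irrational angles in $\T_\delta\times\T_\delta$ that are not independent form a set of Hausdorff dimension at most $\max\{9/5,\,(3+s)/2\}<2$.
\end{proposition}
\begin{proof}
By symmetry it suffices to treat $(i,j)=(1,2)$.

We begin with (I2). Cut the first factor into $O(2^{5n/4})$ arcs of length at most $2^{-5n/4}$. Over each of them, the inequality $|\sigma^n\theta_1-\theta_2|<2^{-n/4}$ confines $\theta_2$ to an arc of length $3\cdot2^{-n/4}$. So its solutions are covered by $O(2^{9n/4})$ squares of side $2^{-5n/4}$, and the pairs that satisfy it for infinitely many $n$ have dimension at most $9/5$. Every other pair satisfies (I2) for some $C$, unless $\sigma^n\theta_1=\theta_2$ for some $n$. The latter pairs lie on countably many smooth curves.

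For (I1), let $B_n$ be the set of pairs with irrational $\theta_1\in\T_\delta$ such that some $\theta_1$-leaf of length at least $2^{-n/2}$ has an endpoint within distance $2^{-n}$ of $\theta_2$. Suppose that a pair lies in no $B_n$ with $n\ge n_0$. Let $x$ be an endpoint of a $\theta_1$-leaf $\ell$, and set $d=|x-\theta_2|$. Then $d>0$. If $2^{-n-1}<d\le2^{-n}$ with $n\ge n_0$, then $|\ell|^2<2^{-n}<2d$. If $d>2^{-n_0}$, then $|\ell|^2<2^{n_0}d$. So (I1) holds, and it remains to estimate the dimension of $\limsup B_n$.

The periodic angles of periods at most $n$, together with the multiples of $2^{-n}$, cut $\T$ into fewer than $3\cdot2^n$ open intervals of length at most $2^{-n}$. Let $\theta$ vary in one such interval $I$. The entries $\nu_0,\dots,\nu_{n-1}$ are then constant, because $\nu_a$ can change only where $\sigma^{a+1}\theta=\theta$.

The points of $\sigma^{-1}(\theta)\cup\dots\cup\sigma^{-n}(\theta)$ move with speed at most $1/2$. They never collide, since a collision would make $\theta$ periodic with period less than $n$. Each set $Z_\theta(w)$ with $|w|=n$ is a union of complementary arcs of these points, and the word attached to each arc is constant by continuity. Therefore $Z_\theta(w)$ lies within distance $2^{-n}$ of $Z_{\theta'}(w)$ for all $\theta,\theta'\in I$.

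Now apply Lemma~\ref{Lem:Cover} with $m=\lceil n/2\rceil$ and $n\ge3$. The set $V(n,m)$ is the same for all irrational $\theta\in I\cap\T_\delta$, and it has $O(n(2\lambda)^{n/2})$ elements. Each of its words accounts for at most $5n$ squares of side $2^{-n}$ in a cover of $B_n\cap(I\times\T)$. Summing over $I$, we cover $B_n$ by
\[
O\bigl(n^2\,2^n(2\lambda)^{n/2}\bigr)=O\bigl(n^2\,2^{n(3+s)/2}\bigr)
\]
such squares. Hence $\limsup B_n$ has dimension at most $(3+s)/2$.
\end{proof}

\section{The topological mating}
\label{Sec:mating}

\subsection{Ray classes and chains}

All polynomials in this section have the form $z^2+c$ and connected, locally connected Julia sets. So every dynamic ray lands, and the landing point depends continuously on the angle. A \emph{landing pair} of a polynomial is a pair of distinct angles whose rays land at the same point. By continuity, the landing pairs of length at least $r>0$ form a compact set.

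For two polynomials $P$ and $Q$, the \emph{ray graph} has as vertices the points of the two Julia sets. For each angle $x$, it has an edge that joins the landing point of the ray of $P$ at angle $x$ to the landing point of the ray of $Q$ at angle $-x$. Its components are the \emph{ray classes}, and the topological mating is obtained by collapsing them.

To avoid signs, we set
\[
f_1=P,\qquad f_2(z)=\overline{Q(\bar z)} .
\]
Then $\{-x,-y\}$ is a landing pair of $Q$ exactly when $\{x,y\}$ is one of $f_2$. Moreover, $P$ and $Q$ are in conjugate limbs exactly when $f_1$ and $f_2$ are in the same limb.

\begin{definition}[Chains]
A \emph{chain of $N$ pairs} is a sequence of angles $x_0,\dots,x_N$ such that the sets $\{x_{j-1},x_j\}$ are alternately landing pairs of $f_1$ and of $f_2$.
\end{definition}

A chain is thus a walk in the ray graph that never uses the same edge twice in a row. If there is no chain of $N$ pairs, then all ray classes are trees of diameter at most $N$. An infinite chain, on the other hand, yields a cycle or an infinite path.

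We will use the following two results.

\begin{theorem}[Epstein's criterion]
\label{Thm:Epstein}
If all ray classes are trees of uniformly bounded diameter, then the topological mating exists as a branched cover of the sphere. If some ray class contains a cycle or an infinite path, then it does not exist.
\end{theorem}
See \cite[Propositions~4.3 and~4.12]{PM}; we quote the form given in \cite[Proposition~2.5]{JungMatings}.

\begin{theorem}[Rees, Shishikura, Tan Lei \cite{Rees,Shishikura,Tan}]
\label{Thm:RST}
For two postcritically finite quadratic polynomials that are not in conjugate limbs, the geometric mating exists, and hence so does the topological mating.
\end{theorem}

\begin{lemma}[Chains of long pairs]
\label{Lem:LongChains}
Let $g_1,g_2$ be postcritically finite quadratic polynomials that are not in the same limb, and let $r>0$. Then there is an $N\ge2$ such that no chain of $N$ pairs for $g_1,g_2$ consists of pairs of length at least $r$.
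\end{lemma}
\begin{proof}
Otherwise there are arbitrarily long such chains, and we may assume that they all begin with a pair of $g_1$. By compactness and a diagonal argument, we obtain an infinite chain. This contradicts Theorems~\ref{Thm:Epstein} and~\ref{Thm:RST}.
\end{proof}

We call a polynomial a \emph{dendrite polynomial} if, in addition to our standing assumptions, all its periodic orbits are repelling. Its critical value is then in the Julia set, and we refer to the angles of the rays landing there as \emph{critical value angles}. We need three standard facts.

\begin{enumerate}
\item[(F1)] Every limb of the Mandelbrot set has an open interval of angles, its \emph{wake}. A dendrite polynomial lies in a limb, and its critical value angles lie in the wake of this limb \cite{Milnor}.
\item[(F2)] If $\phi$ is a strictly preperiodic angle in a wake, then the parameter ray at angle $\phi$ lands at a postcritically finite polynomial in the corresponding limb. Every $\phi$-leaf is a landing pair of this polynomial \cite{Orsay,Poirier}.
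\item[(F3)] For Lebesgue almost every $\theta$, the parameter ray at angle $\theta$ lands at a dendrite polynomial for which $\theta$ is a critical value angle \cite{GS,Hubbard,Kiwi,Smirnov}. Harmonic measure is the image of Lebesgue measure under the landing map.
\end{enumerate}

\begin{lemma}[Landing pairs are leaves]
\label{Lem:PairsLeaves}
Let $\theta$ be a critical value angle of a dendrite polynomial, and let $\{x,y\}$ be a landing pair. If the orbit of the landing point avoids the critical point, then $\{x,y\}$ is a $\theta$-leaf. Otherwise, $\sigma^tx$ is a critical value angle for some $t\ge1$.
\end{lemma}
\begin{proof}
The rays at the two preimages of $\theta$ land at the critical point and, together with it, separate the plane. Two rays that land together at any other point lie on the same side. The second claim is clear.
\end{proof}

Let $D$ be the set of irrational angles $\theta$ for which some dendrite polynomial has both $\theta$ and a second angle as critical value angles. It is known that $D$ is small \cite{BS}; we include the short proof.

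\begin{lemma}[Critical values with several rays]
\label{Lem:SeveralRays}
The set $D\cap\T_\delta$ has Hausdorff dimension at most $s(\delta/2)<1$.
\end{lemma}
\begin{proof}
Let $\theta\in D\cap\T_\delta$, and let $\ell=\{\theta,\theta'\}$ land at the critical value. Since $\theta$ is irrational, the critical orbit is infinite. So $\ell$ is a $\theta$-leaf by Lemma~\ref{Lem:PairsLeaves}. For $t\ge1$ the pairs $\ell$ and $\sigma^t\ell$ land at different points, so they are disjoint and unlinked.

At a return time $t$, the short arc of $\sigma^t\ell$ contains $\theta$, hence also $\theta'$, and therefore $|\sigma^t\ell|>|\ell|$. At all other times the length doubles. Thus $|\sigma^t\ell|>|\ell|$ for all $t\ge1$. It follows that no endpoint of $\sigma^t\ell$ lies in the closed short arc of $\ell$: otherwise both endpoints would, and $\sigma^t\ell$ would be shorter than $\ell$.

By Lemma~\ref{Lem:Stability}, $\ell$ is a $\phi$-leaf for every $\phi$ in this arc. We can choose $\phi$ from a fixed countable dense set of irrational angles in $\T_{\delta/2}$. The claim now follows from Lemma~\ref{Lem:Cover}.
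\end{proof}

\subsection{Leaves with a common endpoint}

The next lemma is the central step. It is the only place where the two polynomials interact.

\begin{lemma}[Touching leaves stay long]
\label{Lem:Touching}
Let $\theta_1,\theta_2$ be independent with constant $C$, and set $r=1/(256\,C^{13})$. If a $\theta_1$-leaf $\ell_1$ and a $\theta_2$-leaf $\ell_2$ have a common endpoint, then
\[
|\sigma^t\ell_1|>r\quad\text{and}\quad|\sigma^t\ell_2|>r
\qquad\text{for all sufficiently large $t$.}
\]
\end{lemma}
\begin{proof}
Let $x$ be the common endpoint. By a \emph{deep return} we mean a pair $(i,t)$ such that $t$ is a return time of $\ell_i$ and $\rho:=|\sigma^t\ell_i|\le r$; we call $\rho$ its length. By Lemma~\ref{Lem:Returns}, it suffices to show that there are only finitely many deep returns.

Let $(i,t)$ be a deep return of length $\rho$, and let $j$ be the other index. Suppose that $\ell_j$ has a return time at most $t$. Let $t'$ be the last such time, and set $\rho'=|\sigma^{t'}\ell_j|$. We claim that
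\begin{equation}
\label{Eq:Deeper}
\rho'\le\rho^2\qquad\text{and}\qquad t-t'\le\log_2(1/\rho').
\end{equation}

Write $n=t-t'$ and $a=|\sigma^t\ell_j|$. There is no return of $\ell_j$ in $(t',t]$, so $a=2^n\rho'$. This gives the second inequality. Since $t$ is a return time of $\ell_i$, we have $|\sigma^tx-\theta_i|\le\rho$. Condition (I1), applied to the $\theta_j$-leaf $\sigma^t\ell_j$, yields
\[
a\le(C\rho)^{1/2}.
\]
Since $t'$ is a return time of $\ell_j$, we have $|\sigma^{t'}x-\theta_j|\le\rho'$, and hence $|\sigma^tx-\sigma^n\theta_j|\le2^n\rho'=a$. By (I2),
\[
2^{-n/4}/C\le|\sigma^n\theta_j-\theta_i|\le a+\rho\le2(C\rho)^{1/2}.
\]
Thus $2^{-n}\le16\,C^6\rho^2$, and
\[
\rho'=2^{-n}a\le16\,C^{13/2}\rho^{5/2}\le\rho^2
\]
by the choice of $r$. This proves \eqref{Eq:Deeper}. In particular, $(j,t')$ is again a deep return.

Choose a time $T$ by which both leaves have had a return, and let $\varepsilon>0$ be the least length of the leaves $\sigma^t\ell_1$ and $\sigma^t\ell_2$ with $0\le t\le T$. Starting from any deep return, apply \eqref{Eq:Deeper} as often as possible. We obtain deep returns at times $t_0\ge t_1\ge\dots$ with lengths $\rho_{k+1}\le\rho_k^2$.

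The lengths decrease strictly and only finitely many returns occur up to time $t_0$, so the process stops at some index $m$. One of the two leaves then has no return time at most $t_m$. Hence $t_m<T$, and $\rho_m\ge\varepsilon$. The numbers $\log_2(1/\rho_k)$ at least double at each step, so
\[
t_0-t_m\le\sum_{k=1}^m\log_2(1/\rho_k)\le2\log_2(1/\rho_m)\le2\log_2(1/\varepsilon).
\]
Therefore every deep return occurs before time $T+2\log_2(1/\varepsilon)$.
\end{proof}

The time after which the leaves stay long depends on the leaves. What matters is that the bound $r$ does not.

\subsection{Existence of the mating}

Let $E\subset\T\times\T$ be the set of pairs $(\theta,\theta')$ such that one of the two angles is rational or lies in $D$, or such that $\theta$ and $-\theta'$ are not independent.

\begin{theorem}[Mating of typical quadratic polynomials]
\label{Thm:Main}
The set $E$ has the following properties.
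\begin{enumerate}
\item For every $\delta>0$, the Hausdorff dimension of $E\cap(\T_\delta\times\T_\delta)$ is less than $2$. In particular, $E$ has Lebesgue measure zero.
\item Let $P$ and $Q$ be dendrite polynomials with critical value angles $\theta_P$ and $\theta_Q$ such that $(\theta_P,\theta_Q)\notin E$. If $P$ and $Q$ are not in conjugate limbs, then all their ray classes are trees of uniformly bounded diameter, and the topological mating exists as a branched cover of the sphere.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{Prop:Independent} and Lemma~\ref{Lem:SeveralRays}, because taking the product with $\T$ raises the dimension by at most $1$.

For the second claim, set $\theta_1=\theta_P$ and $\theta_2=-\theta_Q$. These angles are independent, and $\theta_i$ is the only critical value angle of $f_i$. The polynomials $f_1$ and $f_2$ lie in different limbs.

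We first show that if a landing pair $\ell_1$ of $f_1$ and a landing pair $\ell_2$ of $f_2$ have a common angle $x$, then each $\ell_i$ is a $\theta_i$-leaf. Suppose that $\ell_1$ is not. By Lemma~\ref{Lem:PairsLeaves}, we have $\sigma^tx=\theta_1$ for some $t$. If $\ell_2$ is a $\theta_2$-leaf, then $\sigma^t\ell_2$ is a $\theta_2$-leaf with endpoint $\theta_1$, which contradicts (I1). If it is not, then the orbit of $x$ also contains $\theta_2$. So one of the angles $\theta_1,\theta_2$ is on the orbit of the other, which contradicts (I2). The argument for $\ell_2$ is the same.

Next we choose the postcritically finite polynomials. Let $r$ be as in Lemma~\ref{Lem:Touching}. The landing pairs of $f_i$ of length at least $r$ form a compact set, and none of them contains $\theta_i$. So there is a closed arc $A_i$, with $\theta_i$ in its interior, that contains no angle of such a pair. By (F1), we can choose a strictly preperiodic angle $\phi_i\in A_i$ in the same wake as $\theta_i$. Let $g_i$ be the polynomial given by (F2). Then $g_1$ and $g_2$ are in different limbs. Let $N$ be the number that Lemma~\ref{Lem:LongChains} gives for $g_1$, $g_2$, and $r$.

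Now suppose that $f_1$ and $f_2$ have a chain of $N$ pairs. Since $N\ge2$, every pair in the chain shares an angle with a landing pair of the other polynomial. By the first step, every landing pair $\ell$ of $f_i$ in the chain is a $\theta_i$-leaf, so all its iterates are landing pairs as well.

By Lemma~\ref{Lem:Touching}, there is a time $t_0$ from which on the iterates of all $N$ pairs have length greater than $r$. Their endpoints therefore avoid the respective arcs $A_i$. By Lemma~\ref{Lem:Stability}, each $\sigma^{t_0}\ell$ is a $\phi_i$-leaf, and by (F2) it is a landing pair of $g_i$. So $\sigma^{t_0}$ maps our chain to a chain of $N$ pairs for $g_1$ and $g_2$, all of length greater than $r$. This contradicts the choice of $N$.

Hence $f_1$ and $f_2$ have no chain of $N$ pairs. All ray classes are trees of diameter at most $N$, and Theorem~\ref{Thm:Epstein} completes the proof.
\end{proof}

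\begin{corollary}[Harmonic measure]
\label{Cor:Harmonic}
For almost every pair of parameters on the boundary of the Mandelbrot set, with respect to the product of harmonic measures, the topological mating exists if and only if the two parameters are not in conjugate limbs. In this case, all ray classes are trees of uniformly bounded diameter.
\end{corollary}
\begin{proof}
One direction follows from (F3) and Theorem~\ref{Thm:Main}. In conjugate limbs, the two $\alpha$ fixed points are joined by at least two edges of the ray graph. These form a cycle, so Theorem~\ref{Thm:Epstein} rules out the mating.
\end{proof}

\section{Hyperbolic partners and examples}
\label{Sec:examples}

\subsection{Mating with a hyperbolic polynomial}

If one polynomial is hyperbolic, its landing pairs eventually stay long for a simpler reason, and no quantitative condition is needed. As in \cite[Section~4]{JungMatings}, one then uses that the angles of its Hubbard tree omit certain intervals. Here an arbitrarily small interval suffices. An angle is \emph{biaccessible} for a polynomial if it belongs to one of its landing pairs.

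\begin{theorem}[Hyperbolic partners]
\label{Thm:Hyperbolic}
Let $P$ be a hyperbolic quadratic polynomial with connected Julia set, and let $Q$ be a dendrite polynomial that is not in the conjugate limb. Suppose that $-\theta$ is not biaccessible for $P$ whenever $\theta$ is a critical value angle of $Q$. Then all ray classes are trees of uniformly bounded diameter, and the topological mating exists.
\end{theorem}
\begin{proof}
Rays at antipodal angles land at opposite points, and $0$ is not in the Julia set of $f_1=P$. So no landing pair of $f_1$ has length $1/2$. By compactness, all of them have length at most $(1-r_1)/2$ for some $r_1\in(0,1/2)$. Under $\sigma$, a length $L$ becomes $\min\{2L,1-2L\}$. Hence the iterates of a landing pair of $f_1$ are landing pairs, and eventually they all have length at least $r_1$. Let $\Omega$ be the compact set of angles of landing pairs of $f_1$ of length at least $r_1$.

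Fix a critical value angle $\theta$ of $f_2$. By hypothesis, it has positive distance $r_2$ from $\Omega$. Choose a strictly preperiodic angle $\phi$ in the same wake as $\theta$ with $|\phi-\theta|<r_2$, and let $g_2$ be the polynomial given by (F2). Let $g_1$ be the center of the hyperbolic component of $f_1$; it has the same landing pairs as $f_1$ \cite{Milnor}. Apply Lemma~\ref{Lem:LongChains} with $r=\min\{r_1,r_2\}$ to obtain $N$.

Suppose that $f_1$ and $f_2$ have a chain of $N+2$ pairs, and remove its first and last pair. Let $\ell$ be one of the remaining landing pairs of $f_2$. Both its angles, and all their iterates, are biaccessible for $f_1$. So they never map to a critical value angle of $f_2$, and $\ell$ is a $\theta$-leaf by Lemma~\ref{Lem:PairsLeaves}.

For large $t$, both endpoints of $\sigma^t\ell$ lie in $\Omega$. By Lemma~\ref{Lem:Returns}, the lengths at all late return times, and hence at all late times, are at least $r_2$. By Lemma~\ref{Lem:Stability}, the late iterates of $\ell$ are $\phi$-leaves, and thus landing pairs of $g_2$.

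A high iterate of the shortened chain is therefore a chain of $N$ pairs of length at least $r$ for $g_1$ and $g_2$, a contradiction. We conclude by Theorem~\ref{Thm:Epstein}.
\end{proof}

The biaccessible angles of $P$ have Hausdorff dimension $h(P)/\log2<1$, where $h(P)$ is the core entropy \cite{BS,JungEntropy}. So for each hyperbolic $P$, the dendrite polynomials outside the conjugate limb that cannot be mated with $P$ each have a critical value angle in a fixed set of this dimension.

\subsection{Examples}

\begin{example}[Rabbits]
Let $P$ be the center of a hyperbolic component attached to the main cardioid, such as the basilica or the rabbit. Then $P$ is topologically mateable with \emph{every} dendrite polynomial $Q$ outside the conjugate limb.
\end{example}

Indeed, the only biaccessible points of $P$ are the iterated preimages of the $\alpha$ fixed point, so all biaccessible angles are rational. If $Q$ is postcritically infinite, then its critical value angles are irrational, and Theorem~\ref{Thm:Hyperbolic} applies. Otherwise we use Theorem~\ref{Thm:RST}. For the basilica, stronger results are known \cite{AY,Dudko}.

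\begin{example}[The critical classes]
In the situation of Theorem~\ref{Thm:Main}, the ray class of each critical value consists of a single ray.
\end{example}

The angle $\theta_1$ belongs to no landing pair of $f_1$ because $\theta_1\notin D$. A landing pair of $f_2$ that contains $\theta_1$ would either be a $\theta_2$-leaf, contrary to (I1), or force $\sigma^t\theta_1=\theta_2$ for some $t$, contrary to (I2). The same holds for $\theta_2$. So the critical values take no part in longer ray connections, although for typical angles their orbits are dense.

\begin{example}[The probability of being mateable]
Two parameters chosen independently according to harmonic measure are topologically mateable with probability
\[
1-\sum_{a/b}\frac1{(2^b-1)^2}=0.834\dots,
\]
where the sum is over all reduced fractions $a/b\in(0,1)$.
\end{example}

This follows from Corollary~\ref{Cor:Harmonic}, because the wake of the $a/b$-limb has length $1/(2^b-1)$.

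\end{document}
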